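\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{scit}{}{}{\itshape}{}{\scshape}{}{ }{}
\newtheoremstyle{scrm}{}{}{\normalfont}{}{\scshape}{}{ }{}
\theoremstyle{scit}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{scrm}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\Section}[1]{\refstepcounter{section}%
\section*{\normalsize\mdseries\scshape\centering\thesection. #1}}
\renewcommand\refname{\normalsize\mdseries\scshape\centering References}

\newcommand{\M}{{\bf M}}
\newcommand{\tM}{\tilde{\bf M}}
\newcommand{\tA}{{\tilde A}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tU}{{\tilde U}}
\newcommand{\tpsi}{{\tilde\psi}}
\newcommand{\cC}{{\mathcal C}}
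\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\coker}{{\rm coker}\,}
\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\su}[1]{{}^{[#1]}}

\begin{document}

\noindent Running title: {\em Equivalences of categories of entwined modules}
\vspace{.5in}
\begin{center}
{\large\bf ON GALOIS MEASURINGS AND EQUIVALENCES OF CATEGORIES OF ENTWINED MODULES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A measuring of entwining structures induces an adjoint pair of functors between categories of entwined modules. By a theorem of Brzezi\'nski, these are inverse equivalences iff both are exact and the measuring is Galois. It is shown that no exactness need be assumed: it is enough that one half of the Galois condition holds, the appropriate functor is faithful, and the other functor annihilates no simple object. None of these three conditions can be omitted. Next, it is shown that Galois measurings account for all equivalences. Every linear equivalence between two categories of entwined modules is obtained from two Galois morphisms into a third entwining structure. A single measuring does not suffice, and the dual statement is false. Finally, the functors which are induced by a measuring after an enlargement of the target are characterised.
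\end{abstract}

\Section{Introduction}

Entwining structures were introduced in \cite{BrzMaj} for the needs of gauge theory on quantum homogeneous spaces. Their modules, defined in \cite{Brz:mod}, include relative Hopf modules, Yetter-Drinfeld modules and Doi-Hopf modules. To compare two categories of entwined modules, Brzezi\'nski introduced measurings and associated to each measuring a functor $L$ with a right adjoint $R$. A measuring is called Galois if one distinguished component of the unit and one of the counit are bijective. By \cite[Theorem~3.10]{Brz:mod}, $L$ and $R$ are inverse equivalences iff the measuring is Galois and either both functors are exact or one is faithfully exact. This extends results of Schneider \cite{Sch} and of Caenepeel and Raianu \cite{CaeRai}.

Criteria of this kind have since been obtained for corings \cite{Brz:cor} \cite{BEG}, for comonads and entwined functors \cite{Gom} \cite{MesWis}, and recently for measurings after a base change by a Grothendieck category \cite{ABK}. They rely on exactness, or on the preservation of suitable equalisers. When the domain of $L$ is a module category, flatness can be traded for a generator condition \cite{KaoGom}. Arbitrary equivalences between comodule categories have been studied in terms of bicomodules \cite{Tak:mor} \cite{Zar}, but this description does not provide maps of entwining structures.

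In the present paper we strengthen \cite[Theorem~3.10]{Brz:mod} in two ways. First we remove exactness, and one half of the Galois condition, from its hypotheses (Theorem~\ref{criterion}). One might hope that a Galois measuring gives an equivalence as soon as neither functor annihilates a non-zero object, but we show that this is false. Second, and this is our main objective, we remove the assumption that the functors come from a measuring. We prove that {\em every} equivalence between categories of entwined modules has the form $J^{-1}\tilde J$, where $J$ and $\tilde J$ are induced by injective Galois morphisms into a common entwining structure (Theorem~\ref{morita}). No finiteness conditions are imposed, and the entwining maps need not be bijective. The same method identifies all the functors which come from measurings once the target is enlarged (Theorem~\ref{realisation}).

The closest analogue of Theorem~\ref{morita} known to us is the theorem of El Kaoutit and Kowalzig \cite{KaoKow}, by which flat commutative Hopf algebroids with symmetric monoidally equivalent comodule categories admit weak equivalences into a third one. There the third base algebra is supplied by the monoidal structure. No such structure is available here. Instead we show that each of the two forgetful functors is a retract of a sum of copies of the other, and then adjoin generators until they become isomorphic. This is in the spirit of Bergman's universal constructions \cite{Ber}. We also use the idea of the Gabriel-Popescu theorem \cite{GabPop}, Eilenberg's swindle, Pe\l czy\'nski's decomposition method \cite{Pel}, and bases of units in matrix algebras (cf.\ \cite{LMS}).
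\medskip

\noindent{\sc Notation.} Throughout, $k$ is a field and $\ot=\ot_k$. Algebras and coalgebras are non-zero, and all categories and functors are $k$-linear. We write $\M_A$ and $\M^C$ for the categories of right $A$-modules and right $C$-comodules, and use Sweedler's notation without the summation sign. If a functor $P$ takes values in modules or comodules, then $|P|$ is the underlying functor with values in $\M_k$. The Eilenberg-Watts theorem is used freely: a right exact functor $H$ from $\M_A$ to a module category which preserves direct sums is isomorphic to $-\ot_AH(A)$, and natural transformations between such functors correspond to bimodule maps.

\Section{Galois measurings and faithful functors}

We begin with the definitions from \cite{Brz:mod}. An {\em entwining structure} $(A,C)_\psi$ consists of an algebra $A$, a coalgebra $C$ and a linear map $\psi:C\ot A\to A\ot C$, $c\ot a\mapsto a_\beta\ot c^\beta$, such that
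\begin{align*}
(ab)_\beta\ot c^\beta&=a_\beta b_\delta\ot c^{\beta\delta}, & 1_\beta\ot c^\beta&=1\ot c,\\
a_\beta\ot\Delta(c^\beta)&=a_{\beta\delta}\ot c\sw1{}^\delta\ot c\sw2{}^\beta, & a_\beta\,\eps(c^\beta)&=\eps(c)a.
\end{align*}
An {\em entwined module} is a right $A$-module and right $C$-comodule $M$ such that $\Delta_M(m\cdot a)=m\sw0\cdot a_\beta\ot m\sw1{}^\beta$. Entwined modules form an abelian category $\M_A^C(\psi)$, with kernels, cokernels and direct sums computed in $\M_k$. By \cite[Corollary~3.7]{Brz:mod}, the forgetful functor to $\M_A$ has the right adjoint $N\mapsto N\ot C$, and the forgetful functor to $\M^C$ has the left adjoint $V\mapsto V\ot A$. The coaction $M\to M\ot C$ is a monomorphism, and the action $\mu_M:M\ot A\to M$ an epimorphism, of entwined modules.

We fix two entwining structures and put $\M=\M_A^C(\psi)$, $\tM=\M_\tA^\tC(\tpsi)$. The forgetful functors to modules are $U:\M\to\M_A$ and $\tU:\tM\to\M_\tA$.

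A {\em measuring} of $(\tA,\tC)_\tpsi$ to $(A,C)_\psi$ is a pair of linear maps $\alpha:\tC\ot\tA\to A$ and $\gamma:\tC\to A\ot C$, $c\mapsto c\su1\ot c\su2$, such that for all $c\in\tC$ and $b,b'\in\tA$,
\begin{gather}
\alpha(c\ot bb')=\alpha(c\sw1\ot b_\beta)\,\alpha(c\sw2{}^\beta\ot b'),\qquad \alpha(c\ot1)=\eps(c)1,\label{m1}\\
c\su1\ot\Delta(c\su2)=c\sw1\su1\psi(c\sw1\su2\ot c\sw2\su1)\ot c\sw2\su2,\quad c\su1\eps(c\su2)=\eps(c)1,\label{m2}\\
\alpha(c\sw1\ot b_\beta)\,\gamma(c\sw2{}^\beta)=c\sw1\su1\psi\bigl(c\sw1\su2\ot\alpha(c\sw2\ot b)\bigr).\label{m3}
\end{gather}
The {\em induced functor} $L=-\hat\ot_\tA A:\tM\to\M$ sends $X$ to the quotient of the $A$-module $X\ot A$ by the relations
\begin{equation}\label{relations}
x\cdot b\ot a=x\sw0\ot\alpha(x\sw1\ot b)a,
\end{equation}
with the coaction coming from
\begin{equation}\label{coaction}
x\ot a\mapsto x\sw0\ot x\sw1\su1\psi(x\sw1\su2\ot a).
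\end{equation}
It has a right adjoint $R=-\widehat\square_C\tC$ \cite[Proposition~3.6]{Brz:mod}. As a $\tC$-comodule, $R(M)$ is the kernel of the map $M\ot\tC\to M\ot C\ot\tC$,
\begin{equation}\label{kernel}
m\ot c\mapsto m\sw0\ot m\sw1\ot c-m\cdot c\sw1\su1\ot c\sw1\su2\ot c\sw2 .
\end{equation}
In particular $R$ preserves direct sums. The unit is denoted by $\Psi$ and the counit by $\Phi$. The measuring is {\em Galois} if both $\Psi_{\tC\ot\tA}$ and $\Phi_{A\ot C}$ are bijective.

A {\em morphism} of entwining structures consists of an algebra map $f:\tA\to A$ and a coalgebra map $g:\tC\to C$ with $(f\ot g)\circ\tpsi=\psi\circ(g\ot f)$. It is viewed as the measuring $(\eps\ot f,1\ot g)$, whose induced functor is $-\ot_\tA A$.

\begin{lem}\label{induced}
For any measuring:

(1) There are natural isomorphisms $R(N\ot C)\cong N\ot\tC$ in $\M^\tC$ and $L(V\ot\tA)\cong V\ot A$ in $\M_A$, for $N\in\M_A$ and $V\in\M^\tC$.

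(2) If $\Phi_{A\ot C}$ is bijective then so is every $\Phi_{N\ot C}$. If $\Psi_{\tC\ot\tA}$ is bijective then so is every $\Psi_{V\ot\tA}$.
\end{lem}
\begin{proof}
(1) By (\ref{m2}), the colinear map $n\ot c\mapsto n\cdot c\sw1\su1\ot c\sw1\su2\ot c\sw2$ takes values in $R(N\ot C)$. It has the left inverse $N\ot\eps\ot\tC$. Applying $\eps$ to the first copy of $C$ in (\ref{kernel}), for $M=N\ot C$, shows that this is also a right inverse. The second isomorphism follows by passing to left adjoints.

(2) By (1), the functors $N\mapsto LR(N\ot C)$ and $N\mapsto N\ot C$ are right exact and preserve direct sums. Apply them to a free presentation of $N$. Similarly, $V\mapsto V\ot\tA$ and $V\mapsto RL(V\ot\tA)$ are left exact and preserve direct sums, and $V$ is the kernel of a map between direct sums of copies of $\tC$.
\end{proof}

The next lemma is a form of the Gabriel-Popescu argument. It makes no use of direct limits, so it can also be applied to opposite categories.

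\begin{lem}\label{GP}
Let $L:{\mathcal B}\to{\mathcal A}$ be a functor between abelian categories with a faithful right adjoint $R$, unit $\Psi$ and counit $\Phi$. Suppose that every object of $\mathcal B$ is a quotient of an object $P$ for which $\Psi_P$ is invertible. Then $\Phi$ is invertible and $L$ is exact.
\end{lem}
\begin{proof}
Since $R$ is faithful, every $\Phi_M$ is an epimorphism. We claim that for any monomorphism $i:X\to RM$ the adjoint map $i':LX\to M$ is a monomorphism.

Choose an epimorphism $p:P\to X$ with $\Psi_P$ invertible. Let $j:K\to LP$ be the kernel of $q=i'\circ Lp$, and put $h=\Psi_P^{-1}\circ Rj$. Since $Rq\circ\Psi_P=i\circ p$, we have $i\circ p\circ h=0$, and so $p\circ h=0$. Also $Lh=\Phi_{LP}\circ LRj=j\circ\Phi_K$. Thus $Lp\circ j\circ\Phi_K=0$, whence $Lp\circ j=0$. As $Lp$ is an epimorphism, the claim follows.

Taking $X=RM$ we see that $\Phi_M$ is invertible. Taking $M=LP$ we see that $L$ preserves monomorphisms into any $P$ with $\Psi_P$ invertible. Now let $X\subseteq Y$ be arbitrary, and write $Y=P/Z$, $X=X'/Z$ with such a $P$. Then $LX$ and $LY$ are the cokernels of $LZ\to LX'$ and $LZ\to LP$. Since $LX'\to LP$ is a monomorphism, so is $LX\to LY$.
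\end{proof}

\begin{theorem}\label{criterion}
For a measuring of $(\tA,\tC)_\tpsi$ to $(A,C)_\psi$ the following are equivalent:

(1) $L$ and $R$ are inverse equivalences.

(2) $L$ and $R$ are faithful, and either $\Psi_{\tC\ot\tA}$ is surjective or $\Phi_{A\ot C}$ is injective.

(3) $\Psi_{\tC\ot\tA}$ is bijective, $R$ is faithful, and $L$ annihilates no simple object.

(4) $\Phi_{A\ot C}$ is bijective, $L$ is faithful, and $R$ annihilates no simple object.
\end{theorem}
\begin{proof}
Condition (1) implies the others. If $L$ and $R$ are faithful then $\Psi$ is injective and $\Phi$ is surjective, so (2) implies (3) or (4).

Assume (3). Every $X\in\tM$ is a quotient of $X\ot\tA$, so by Lemmas~\ref{induced} and~\ref{GP}, $L$ is exact and $\Phi$ is invertible. Every non-zero entwined module has a simple subquotient: take the subobject generated by an element $x\ne0$, and divide it by a subobject maximal among those not containing $x$. Hence $L$ annihilates no non-zero object. Now $L\Psi_X=\Phi_{LX}^{-1}$ is invertible, so $L$ annihilates the kernel and the cokernel of $\Psi_X$. Therefore $\Psi$ is invertible and (1) holds.

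Assume (4). Every $M\in\M$ embeds in $M\ot C$, so Lemma~\ref{GP} applies to the opposite categories, in which $R$ is the left adjoint. Thus $R$ is exact and $\Psi$ is invertible, and we conclude as before.
\end{proof}

The relationship with the hypotheses of \cite[Theorem~3.10]{Brz:mod} is explained by

\begin{corollary}\label{exact}
For a Galois measuring, $L$ is exact iff $R$ is faithful, and $R$ is exact iff $L$ is faithful.
\end{corollary}
\begin{proof}
Faithfulness gives exactness by Lemma~\ref{GP}, as above. If $L$ is exact, apply $LR$ to the exact sequence $0\to M\to M\ot C\to M\ot C\ot C$. By Lemma~\ref{induced}, $\Phi_M$ is bijective, so $R$ is faithful. If $R$ is exact, apply $RL$ to $X\ot\tA\ot\tA\to X\ot\tA\to X\to0$ instead.
\end{proof}

Suppose that $A$ is itself an entwined module, and let $B$ be the subalgebra of those $b\in A$ for which left multiplication by $b$ is colinear. By \cite[Example~3.9]{Brz:mod} there is a measuring of $(B,k)$ to $(A,C)_\psi$ with $L=-\ot_BA$. It is Galois iff $A$ is a $C$-Galois extension of $B$, that is, iff the map $can:A\ot_BA\to A\ot C$, $a\ot a'\mapsto aa'\sw0\ot a'\sw1$, is bijective. We use such measurings to test the hypotheses of Theorem~\ref{criterion}.

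\begin{example}\label{sharp}
Let $W$ be a finite-dimensional vector space, and let $B$, $B'$ be subalgebras of $A=\End(W)=W\ot W^*$, each the centraliser of the other. Let $C=B'^*$ and let $\psi$ be the flip. Entwined modules are $(B',A)$-bimodules, so $A$ is one of them. The transpose of the evaluation map $W^*\ot_BW\to B'^*$ is the isomorphism $B'\to\End_B(W)$. Tensoring with $W$ and $W^*$ shows that $can$ is bijective, so the measuring is Galois. If $\M$ is identified with the category of left $B'$-modules via $X\mapsto X\ot W^*$, then
\[
L=-\ot_BW,\qquad R=\Hom_{B'}(W,-).
\]

(1) Take $B=B'=k[x,y]/(x,y)^2$ and $W=B^*$. Every non-zero $B$-module has $k$ both as a submodule and as a quotient, so neither functor annihilates a non-zero object. However, $W$ has dimension three and is not cyclic, so it is not flat, and $L$ is not an equivalence. Thus faithfulness cannot be weakened to the absence of annihilated objects, even for Galois measurings.

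(2) Let $E=k[x]/(x^2)$ and $W=E\oplus k$. Since $W$ is a generator, $E$ and $\End_E(W)$ are each other's centralisers. For $B=E$ the functor $L$ is faithful and not exact. For $B'=E$ the functor $R$ is faithful and not exact. Thus the conditions on simple objects cannot be omitted, even for Galois measurings.
\end{example}

The remaining half of the Galois condition cannot be omitted either. The algebra map $k\to k\times k$, with trivial coalgebras, induces two faithful exact functors which are not equivalences.

\Section{Comparison of forgetful functors}

In this section we show that the category $\M_A^C(\psi)$ determines its forgetful functor to vector spaces, up to direct sums and retracts.

\begin{definition}
A functor with values in $\M_k$ is {\em flat} if it is exact and preserves direct sums. For functors $P$, $Q$ with the same domain we write $P\preceq Q$ if $|P|$ is a retract of $|Q|\ot Z$ for some vector space $Z$.
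\end{definition}

The relation $\preceq$ is transitive, and $P\preceq Q$ implies $PH\preceq QH$. We need two results of Takeuchi. The assignment $I\mapsto-\square_CI$ is an equivalence from left $C$-comodules to left exact functors $\M^C\to\M_k$ which preserve direct sums, with inverse $K\mapsto K(C)$ \cite[Section~2]{Tak:mor}. The functor $-\square_CI$ is exact iff $I$ is injective \cite[Appendix~2]{Tak:for}.

\begin{lem}\label{comod}
(1) Every epimorphism between flat functors on $\M^C$ splits.

(2) If $K$ is a flat functor on $\M^C$ then $K\preceq\Id$. If $K$ is also faithful then $\Id\preceq K$.
\end{lem}
\begin{proof}
(1) The kernel is flat, so the corresponding epimorphism of comodules has an injective kernel.

(2) The comodule $I=K(C)$ is injective, so it is a retract of some $C\ot Z$. If $K$ is faithful then $\Hom^C(S,I)\cong S^*\square_CI\neq0$ for every simple left comodule $S$. Hence the socle of $C$ embeds in an injective comodule of the form $I\ot Z$. This embedding extends to an embedding of $C$, which splits because $C$ is injective.
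\end{proof}

\begin{lem}\label{split}
Let $T$ be an exact functor from $\M^C$ to an abelian category with direct sums. Suppose that $T$ has a right adjoint $H$ and that $|H|$ is flat. Then every epimorphism $\pi:K\to|H|$ with $K$ flat splits.
\end{lem}
\begin{proof}
By Lemma~\ref{comod}(1), $\pi T:KT\to|HT|$ has a section $s$. Let $\nu$ and $\xi$ be the unit and the counit. By naturality of $\pi$,
\[
\pi\circ\bigl(K\xi\circ sH\circ|\nu H|\bigr)=|H\xi|\circ\pi TH\circ sH\circ|\nu H|=|H\xi\circ\nu H|=\id .\qedhere
\]
\end{proof}

\begin{prop}\label{forget}
If $L:\tM\to\M$ is any equivalence, then $UL\preceq\tU$ and $\tU\preceq UL$.
\end{prop}
\begin{proof}
The functor $K=|UL|$ is flat, hence so is the functor $V\mapsto K(V\ot\tA)$ on $\M^\tC$. By Lemma~\ref{comod}(2) there are a vector space $Z$ and surjections
\[
X\ot Z\longrightarrow K(X\ot\tA)\xrightarrow{K(\mu_X)}K(X),
\]
natural in $X\in\tM$. After composing with a quasi-inverse of $L$, they give an epimorphism from a flat functor on $\M$ onto $|U|$. This splits by Lemma~\ref{split}, applied to $T=-\ot A:\M^C\to\M$. Hence $UL\preceq\tU$. The other relation follows by symmetry.
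\end{proof}

\Section{Free extensions of algebras}

In this section we turn relations such as those of Proposition~\ref{forget} into isomorphisms by extending scalars.

\begin{definition}
An extension of algebras $A\subseteq\Lambda$ is {\em free} if the left $A$-module $\Lambda$ has a basis containing $1$. For a functor $P$ with values in $\M_A$ we write $P_\Lambda=P(-)\ot_A\Lambda$.
\end{definition}

A composite of free extensions is free, and $A\subseteq A\ot\Omega$ is free for every algebra $\Omega$. For a free extension, $|P_\Lambda|\cong|P|\ot Z$ with $Z\ne0$. If an $A$-bimodule $Y$ is left projective then, by Eilenberg's swindle, the sum of $Y$ and sufficiently many copies of $A$ is left free.

\begin{lem}\label{adjoin}
Let $s:X\to X'$ and $e:X\to A$ be $A$-bimodule maps such that $\ker s\subseteq\ker e$ and $\coker s$ is left projective. Then there are a free extension $A\subseteq\Lambda$ and a bimodule map $\tau:X'\to\Lambda$ with $\tau\circ s=e$.
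\end{lem}
\begin{proof}
The pushout $E$ of $s$ and $e$ contains $A$, and $E/A\cong\coker s$. After adding copies of $A$ to $E$ we may assume that $E$ has a left basis consisting of $1_E$, the image of $1\in A$, and some elements $x_i$. Let $\Lambda$ be the quotient of the tensor algebra $T_A(E)$ by the relation $1_E=1$, and let $\tau$ be the composite $X'\to E\to\Lambda$. Words in the $x_i$ span $\Lambda$ as a left $A$-module. We must show that they are independent.

Let $N$ be the free left $A$-module on the words, and $N_n$ the span of the words of length at most $n$. We construct by induction right $A$-actions on the $N_n$, each extending the previous one, such that the maps
\[
m_n:N_n\ot_AE\to N_{n+1},\qquad v\ot1_E\mapsto v,\quad v\ot x_i\mapsto vx_i,
\]
are right $A$-linear. On $N_0=A$ take the regular action. Once the action on $N_n$ is given, $m_n$ is well defined since $E$ is left free, and it is surjective. We have $N_{n+1}=N_0\oplus\bigoplus_iN_nx_i$. Keep the action on $N_0$ and put
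\[
(vx_i)\cdot a=m_n(v\ot x_ia),\qquad v\in N_n .
\]
This agrees with the action on $N_n$, by the linearity of $m_{n-1}$ if $n\geq1$. The equality $m_n(z)\cdot a=m_n(za)$ holds for $z=v\ot x_i$ by definition, and for $z=v\ot1_E$ because $1_Ea=a1_E$. So it holds for all $z$, and since $m_n$ is surjective, $N_{n+1}$ is a right $A$-module.

The maps $m_n$ make $N$ a right $T_A(E)$-module on which $1_E$ acts as the identity, hence a right $\Lambda$-module. An element $\sum a_ww\in\Lambda$ sends $1\in N_0$ to $\sum a_ww\in N$. This proves independence.
\end{proof}

\begin{definition}
A functor $P$ with values in $\M_A$ is a {\em chart} if it has a right adjoint $G_P$ and $PG_P\preceq\Id$.
\end{definition}

The forgetful functor $U$ is a chart, since $UG_U=-\ot C$. If $P$ is a chart and $A\subseteq\Lambda$ is free then $P_\Lambda$ is a chart, because its right adjoint is the restriction of scalars followed by $G_P$. Note also that an endofunctor $H$ of $\M_A$ with $H\preceq\Id$ is exact and preserves direct sums. Thus $H\cong-\ot_AH(A)$, and $H(A)$ is left projective, being a retract of some $A\ot Z$.

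\begin{prop}\label{iso}
Let $P$, $Q$ be charts with the same domain and with values in $\M_A$. If $P\preceq Q$ and $Q\preceq P$, then $P_\Lambda\cong Q_\Lambda$ for some free extension $A\subseteq\Lambda$.
\end{prop}
\begin{proof}
The hypotheses are preserved by free extensions, so we may replace $A$ by a free extension finitely many times.

{\em Step 1. After a free extension there is a natural transformation $\sigma:P\to Q$ such that $|\sigma|$ has a retraction.} Let $\nu$, $\xi$ be the unit and the counit for $Q$. Choose $i:|P|\to|Q|\ot Z$ and $r$ with $r\circ i=\id$. By naturality of $i$ and the identity $\xi Q\circ Q\nu=\id$, the transformation
\[
r\circ(|\xi Q|\ot Z)\circ iG_QQ
\]
is a retraction of $|P\nu|$. Since $PG_Q\preceq QG_Q\preceq\Id$, we have $PG_Q\cong-\ot_AY$ with $Y$ left projective. Thus $P\nu$ is a transformation $P\to Q\ot_AY$ which has a natural $k$-linear retraction. This remains true after adding copies of $A$ to $Y$, so we may assume that $Y$ is left free. Then $\Lambda=T_A(Y)$ is a free extension of $A$. Let $\sigma$ be the composite
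\[
P\ot_A\Lambda\longrightarrow Q\ot_AY\ot_A\Lambda\longrightarrow Q\ot_A\Lambda .
\]
Both arrows have natural $k$-linear retractions, the first because $\Lambda$ is left free, and the second because $\Lambda=A\oplus(Y\ot_A\Lambda)$.

{\em Step 2. After a further free extension $\sigma$ itself has a retraction.} Now let $\nu$, $\xi$ be the unit and the counit for $P$. Since $QG_P\preceq PG_P\preceq\Id$, we can write $PG_P=-\ot_AX$ and $QG_P=-\ot_AX'$ with $X'$ left projective. The transformations $\sigma G_P$ and $\xi$ correspond to bimodule maps $s:X\to X'$ and $e:X\to A$. A retraction of $|\sigma|$ gives, by naturality, a left $A$-linear retraction of $s$. So Lemma~\ref{adjoin} provides a free extension $\Lambda$ and $\tau:X'\to\Lambda$ with $\tau\circ s=e$. Put
\[
\rho:\ Q\xrightarrow{Q\nu}QG_PP=P\ot_AX'\xrightarrow{P\ot\tau}P\ot_A\Lambda .
\]
Then $\rho\circ\sigma=(P\ot\tau s)\circ P\nu$ is the canonical map $P\to P\ot_A\Lambda$, since $\xi P\circ P\nu=\id$. Hence the $\Lambda$-linear extension of $\rho$ is a retraction of $\sigma\ot_A\Lambda$.

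{\em Step 3.} Repeating these steps with $P$ and $Q$ interchanged, we may assume that each is a retract of the other. Let $\Omega$ be the endomorphism algebra of an infinite-dimensional vector space, so that $\Omega\cong\Omega\oplus\Omega$ as right modules. After extending $A$ to $A\ot\Omega$ we have $P\cong P\oplus P$ and $Q\cong Q\oplus Q$. Writing $Q\cong P\oplus P'$ we obtain $Q\cong P\oplus P\oplus P'\cong P\oplus Q$. By symmetry also $P\cong P\oplus Q$.
\end{proof}

\begin{lem}\label{units}
If $A\subseteq\Lambda$ is free, then the matrix algebra $M_2(\Lambda)$ has a left $A$-basis which consists of units and contains $1$.
\end{lem}
\begin{proof}
Let $b$ run over a basis of $\Lambda$ containing $1$. The elements $1$, $be_{12}$, $be_{21}$, $be_{22}$, together with $be_{11}$ for $b\ne1$, form a basis of $M_2(\Lambda)$. Put $w=e_{12}+e_{21}$. A unitriangular change of basis replaces them by the units
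\[
1,\quad 1+be_{12},\quad 1+be_{21},\quad w+be_{22}=(1+be_{21})w,\quad w+be_{11}=(1+be_{12})w.\qedhere
\]
\end{proof}

\Section{Equivalences of categories of entwined modules}

\begin{definition}
A morphism $(f,g):(A,C)_\psi\to(A',C')_{\psi'}$ is an {\em enlargement} if $f$ is a free extension, $g$ is injective, and the induced functor $-\ot_AA'$ is an equivalence.
\end{definition}

An enlargement is a Galois measuring which satisfies all the conditions of Theorem~\ref{criterion}, and a composite of enlargements is an enlargement. We construct enlargements by means of corings.

By a {\em frame} of an $A$-coring $\cC$ we mean a subspace $C\subseteq\cC$ with a coalgebra structure, such that the action $A\ot C\to\cC$ is bijective and
\[
\Delta_\cC(c)=c\sw1\ot_Ac\sw2,\qquad \eps_\cC(c)=\eps(c)1\qquad(c\in C).
\]
By an observation of Takeuchi (see \cite[Proposition~2.2]{Brz:cor}), the formula $ca=a_\beta c^\beta$ identifies entwining structures $(A,C)_\psi$ with $A$-corings having the frame $C$. It also identifies $\M_A^C(\psi)$ with the category $\M^\cC$ of right $\cC$-comodules.

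Let $\cC$ have a frame and let $A\subseteq\Lambda$ be free. The functor $U_\Lambda:\M^\cC\to\M_\Lambda$ has the right adjoint $-\ot_A\cC$. The associated comonad is given by the $\Lambda$-coring $\cC_\Lambda=\Lambda\ot_A\cC\ot_A\Lambda$, whose coproduct and counit send $\lambda\ot c\ot\lambda'$ to
\[
(\lambda\ot c\sw1\ot1)\ot_\Lambda(1\ot c\sw2\ot\lambda')\qquad\mbox{and}\qquad\lambda\eps_\cC(c)\lambda'.
\]
By Beck's theorem, a faithful exact functor between abelian categories which has a right adjoint is comonadic. Hence the comparison functor $\M^\cC\to\M^{\cC_\Lambda}$ is an equivalence (cf.\ \cite{BEG}). It sends $M$ to $M\ot_A\Lambda$ with the coaction
\begin{equation}\label{comparison}
m\ot\lambda\mapsto(m\sw0\ot1)\ot_\Lambda(1\ot m\sw1\ot\lambda).
\end{equation}

\begin{lem}\label{frames}
Let $A\subseteq\Lambda$ have a left basis $S$ of units with $1\in S$. For each $u\in S$ let $C_u$ be a frame of an $A$-coring $\cC$. Then:

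(1) The maps $j_u:c\mapsto u^{-1}\ot c\ot u$ identify the coalgebra $D=\bigoplus_{u\in S}C_u$ with a frame of $\cC_\Lambda$.

(2) If $u\in S$ commutes with $A$, then the inclusion of $A$ and the map $j_u$ form an enlargement $(A,C_u)\to(\Lambda,D)$. Its induced functor is isomorphic to the comparison functor.
\end{lem}
\begin{proof}
(1) We have $\cC_\Lambda=\bigoplus_u(\Lambda\ot_A\cC)\ot u$ and $\Lambda\ot_A\cC\cong\Lambda\ot C_u$. Since $u$ is a unit, $\lambda\ot c\mapsto\lambda j_u(c)$ maps $\Lambda\ot C_u$ bijectively onto the summand indexed by $u$. Inserting $uu^{-1}$ in the middle of the coproduct gives $\Delta(j_u(c))=j_u(c\sw1)\ot_\Lambda j_u(c\sw2)$. The counit sends $j_u(c)$ to $\eps(c)1$.

(2) For $a\in A$ and $c\in C_u$ we have $j_u(c)a=u^{-1}\ot ca\ot u=a_\beta j_u(c^\beta)$, so we obtain a morphism. Its induced functor equips $M\ot_A\Lambda$ with the coaction
\[
m\ot\lambda\mapsto(m\sw0\ot1)\ot_\Lambda(u^{-1}\ot m\sw1\ot u\lambda).
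\]
The map $m\ot\lambda\mapsto m\ot u\lambda$ is a natural isomorphism from this comodule to the comodule (\ref{comparison}).
\end{proof}

Taking all the $C_u$ equal to $C$, we see that every such $\Lambda$ is the algebra of an enlargement of $(A,C)_\psi$.

\begin{theorem}\label{morita}
Let $(\tA,\tC)_\tpsi$ and $(A,C)_\psi$ be arbitrary entwining structures. For a functor $L:\M_\tA^\tC(\tpsi)\to\M_A^C(\psi)$ the following are equivalent:

(1) $L$ is an equivalence.

(2) There are an entwining structure $(\Gamma,D)_\chi$ and enlargements
\[
(\tA,\tC)_\tpsi\longrightarrow(\Gamma,D)_\chi\longleftarrow(A,C)_\psi
\]
whose induced functors $\tilde J$ and $J$ satisfy $JL\cong\tilde J$.
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\cC$, $\tilde\cC$ be the corings of the two entwining structures. The functors $UL$ and $\tU$ are charts, and $A\ot\tA$ is a free extension of both $A$ and $\tA$. By Proposition~\ref{forget}, the charts $(UL)_{A\ot\tA}$ and $\tU_{A\ot\tA}$ satisfy the hypotheses of Proposition~\ref{iso}. Hence there is a free extension $\Lambda$ of $A\ot\tA$ with
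\begin{equation}\label{same}
(UL)_\Lambda\cong\tU_\Lambda .
\end{equation}
Replace $\Lambda$ by $M_2(\Lambda)$. By Lemma~\ref{units}, it then has a basis of units containing $1$ over $A$, and another such basis over $\tA$. Lemma~\ref{frames} gives frames $D_1$ of $\cC_\Lambda$ and $D_2$ of $\tilde\cC_\Lambda$, and enlargements
\[
(A,C)\to(\Lambda,D_1),\qquad(\tA,\tC)\to(\Lambda,D_2).
\]
Their induced functors $J_1$, $J_2$ are the comparison functors.

Since $L$ is an equivalence, the comonad of $(UL)_\Lambda$ is $-\ot_\Lambda\cC_\Lambda$, and its comparison functor is $J_1L$. An isomorphism of left adjoints induces an isomorphism of their comonads which is compatible with the comparison functors. Thus (\ref{same}) yields an isomorphism of $\Lambda$-corings $\cC_\Lambda\cong\tilde\cC_\Lambda$. If we identify the two corings by means of it, then $J_1L\cong J_2$, and $D_1$, $D_2$ are frames of the same coring.

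Finally let $\Gamma=\Lambda\ot k[t]/(t^2-1)$. It has the basis of central units $\{1,t\}$ over $\Lambda$. Apply Lemma~\ref{frames}, assigning $D_1$ to $1$ and $D_2$ to $t$. We obtain an entwining structure $(\Gamma,D)_\chi$ with $D=D_1\oplus D_2$, and enlargements $(\Lambda,D_i)\to(\Gamma,D)$ for $i=1,2$. Both induce the comparison functor for $\Lambda\subseteq\Gamma$, up to isomorphism. Composing them with the previous enlargements gives (2).
\end{proof}

By \cite[Corollary~3.11]{Brz:mod}, if $A$ is an entwined module with coinvariants $B$, then $-\ot_BA$ is an equivalence iff $A$ is a left faithfully flat $C$-Galois extension of $B$ with the canonical entwining map $\psi$. Up to enlargement, there are no other equivalences with module categories.

\begin{corollary}
The category $\M_A^C(\psi)$ is equivalent to $\M_B$ iff some enlargement of $(A,C)_\psi$ is the canonical entwining structure of a coalgebra Galois extension of $B$ which is free as a left $B$-module.
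\end{corollary}
\begin{proof}
Sufficiency follows from the result just quoted. For necessity apply Theorem~\ref{morita} with $(\tA,\tC)=(B,k)$. Then $\Gamma=\tilde J(B)$ is an entwined module. Its coinvariants form its endomorphism algebra, which is $B$ because $\tilde J=-\ot_B\Gamma$ is an equivalence. The same result shows that the extension is Galois.
\end{proof}

Although the axioms of entwining structures and measurings are self-dual, the arrows in Theorem~\ref{morita} cannot be reversed. Nor can they be replaced by a single arrow.

\begin{example}
The entwining structures $(k,k)$ and $(M_2(k),k)$ have equivalent categories of modules. Suppose that some $(A',C')_{\psi'}$ is measured to both, and that the induced functors are equivalences. Let $V$ be a $C'$-comodule of finite dimension $n>0$. By Lemma~\ref{induced}(1), the images of $V\ot A'$ are the $k$-module $k^n$ and the $M_2(k)$-module $M_2(k)^n$. Their lengths are $n$ and $2n$, which is a contradiction. In particular, no measuring between $(k,k)$ and $(M_2(k),k)$, in either direction, induces an equivalence.

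Now let $(\Gamma,D)_\chi$ be a common enlargement, and let $X$ be its simple entwined module. The images of $k$ and $M_2(k)$ are $X$ and $X\oplus X$, and both are isomorphic to $\Gamma$ as modules. Hence $\Gamma\cong\Gamma\oplus\Gamma$ in $\M_\Gamma$. So even for finite-dimensional data, $\Gamma$ cannot in general be chosen finite-dimensional or noetherian.
\end{example}

\Section{Functors induced by measurings}

In this section we determine the functors to which Theorem~\ref{criterion} can be applied. A module is {\em of type $FP_\infty$} if it has a resolution by finitely generated free modules.

\begin{lem}\label{recognition}
Let $L:\tM\to\M$ have a right adjoint. Then $L$ is isomorphic to a functor induced by a measuring iff $UL(V\ot\tA)\cong V\ot A$, naturally in $V\in\M^\tC$.
\end{lem}
\begin{proof}
Necessity is Lemma~\ref{induced}(1). Conversely, identify $L(V\ot\tA)$ with $V\ot A$. For a vector space $Z$, any natural family of linear maps $V\to V\ot Z$ has the form $v\mapsto v\sw0\ot h(v\sw1)$ for a unique $h:\tC\to Z$. Hence the coaction of $C$ on $V\ot A$ sends $v\ot1$ to $v\sw0\ot\gamma(v\sw1)$ for a unique $\gamma$. The coaction is then given by (\ref{coaction}), and its coassociativity and counit property are (\ref{m2}).

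For $X\in\tM$ put $q_X=L(\mu_X):X\ot A\to LX$. By naturality in $V$ there is a unique $\alpha$ such that
\[
q_{V\ot\tA}(v\ot b\ot a)=v\sw0\ot\alpha(v\sw1\ot b)a .
\]
The colinearity of this map is (\ref{m3}). The map $\mu_X$ is the coequaliser of $\mu_X\ot\tA$ and $\mu_{X\ot\tA}$. As $L$ is right exact, $q_X$ is the coequaliser of $\mu_X\ot A$ and $q_{X\ot\tA}$. In other words, $q_X$ is the quotient map by the relations (\ref{relations}). For $X=V\ot\tA$, the fact that $q_X$ respects these relations is the first equality in (\ref{m1}).

Finally, the colinear map $\iota:V\to V\ot\tA$, $v\mapsto v\ot1$, satisfies $\mu_{V\ot\tA}\circ(\iota\ot\tA)=\id$. Applying $L$ gives the second equality in (\ref{m1}). Thus $(\alpha,\gamma)$ is a measuring, and it induces $L$.
\end{proof}

\begin{lem}\label{projective}
For any set of right $A$-modules of type $FP_\infty$ there is a free extension $A\subseteq\Lambda$ such that $M\ot_A\Lambda$ is projective for each $M$ in the set.
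\end{lem}
\begin{proof}
Let $(F_n,d)_{n\ge0}$ be a resolution of $M$ by finitely generated free modules, and put $F_n^*=\Hom_A(F_n,A)$. Define bimodules and bimodule maps $s:X\to X'$, $e:X\to A$ by
\begin{gather*}
X=\bigoplus_{n\ge1}F_n^*\ot F_n,\qquad X'=\bigoplus_{n\ge0}F_{n+1}^*\ot F_n,\\
s(f\ot p)=f\ot dp+fd\ot p,\qquad e(f\ot p)=f(p).
\end{gather*}
Choose vector space decompositions $F_n=dF_{n+1}\oplus W_n$ for $n\geq 0$. Then $d:W_n\to dF_n$ is bijective for $n\ge1$. Put
\[
X_1=\bigoplus_{n\ge1}F_n^*\ot W_n,\qquad X_1'=\bigoplus_{n\ge0}F_{n+1}^*\ot W_n .
\]
Let $X_0$ be the span of the elements $f\ot dw-fd\ot w$, where $f\in F_n^*$, $w\in W_{n+1}$ and $n\ge1$. Then $X=X_0+X_1$, and both $s$ and $e$ vanish on $X_0$. The map $X_1\to X'/X_1'$ induced by $s$ is $f\ot w\mapsto f\ot dw$, which is bijective. Therefore $\ker s=X_0\subseteq\ker e$, and $\coker s\cong X_1'$ is left free.

These properties persist when we take the direct sum over all $M$ in the set, so Lemma~\ref{adjoin} gives $\Lambda$ and $\tau$. Define $\Lambda$-linear maps $h_n:F_n\ot_A\Lambda\to F_{n+1}\ot_A\Lambda$ by
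\[
(f\ot_A\Lambda)\bigl(h_n(p\ot\lambda)\bigr)=\tau(f\ot p)\lambda,\qquad f\in F_{n+1}^* .
\]
The equality $\tau\circ s=e$ says that $h_{n-1}d+dh_n=\id$ for $n\ge1$. In particular $dh_0d=d$. So the image of $d$ is a direct summand of $F_0\ot_A\Lambda$, and the quotient $M\ot_A\Lambda$ is projective.
\end{proof}

\begin{theorem}\label{realisation}
Let $L:\M_\tA^\tC(\tpsi)\to\M_A^C(\psi)$ have a right adjoint, and define $T:\M^\tC\to\M_A$ by $T(V)=UL(V\ot\tA)$. The following are equivalent:

(1) There is an enlargement of $(A,C)_\psi$, with induced functor $J$, such that $JL$ is isomorphic to a functor induced by a measuring.

(2) $T$ is exact and faithful, and $T(V)$ is of type $FP_\infty$ for every finite-dimensional $V$.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) By Lemma~\ref{induced}(1), $T(V)\ot_AA'\cong V\ot A'$ naturally, where $A'$ is a free extension of $A$. Since $A'$ is left faithfully flat, $T$ is exact and faithful. For the same reason, a module $M$ is finitely generated whenever $M\ot_AA'$ is. If $M\ot_AA'$ is finitely generated projective, then the kernel of a surjection $A^n\to M$ has the same property. By induction $M$ is of type $FP_\infty$.

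(2) $\Rightarrow$ (1) By Lemma~\ref{projective} there is a free extension $\Lambda$ such that $T_\Lambda(V)$ is finitely generated projective for every finite-dimensional $V$. The functor $T_\Lambda$ is exact and faithful. Being a composite of left adjoints, it has a right adjoint $H$.

For finite-dimensional $V$, the functor $\Hom^\tC(V,H-)\cong\Hom_\Lambda(T_\Lambda V,-)$ is exact and preserves direct sums. Every comodule is the union of its finite-dimensional subcomodules, so $H$ preserves epimorphisms and direct sums. Thus $|H|$ is flat, and $|H|\cong-\ot_\Lambda Y$ for a left module $Y$. A surjection from a free module onto $Y$ gives an epimorphism $|\Id|\ot Z\to|H|$, which splits by Lemma~\ref{split}. Hence $H\preceq\Id$.

By Lemma~\ref{comod}(2), $T_\Lambda\preceq\Id\preceq T_\Lambda$. Therefore $T_\Lambda H\preceq H\preceq\Id$, and $T_\Lambda$ is a chart. The functor $Q:V\mapsto V\ot\Lambda$ is also a chart, with the right adjoint $-\ot\tC$, and $T_\Lambda\preceq Q\preceq T_\Lambda$. By Proposition~\ref{iso} and Lemma~\ref{units} there is an extension $A'$ of $A$, with a left basis of units containing $1$, such that $T(V)\ot_AA'\cong V\ot A'$ naturally. By Lemma~\ref{frames}, $A'$ is the algebra of an enlargement, and Lemma~\ref{recognition} applies to $JL$.
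\end{proof}

In contrast with Theorem~\ref{morita}, measurings cannot be replaced here by morphisms.

\begin{example}
Let $\tC=k{\mathbb Z}_2$, and grade $\tA=M_2(k)$ by its diagonal and off-diagonal parts. With the usual entwining map, $\tM$ is the category of ${\mathbb Z}_2$-graded $\tA$-modules. The functor $L:\tM\to\M_k$, $X\mapsto X_0e_{11}$, has a right adjoint, and $L(V\ot\tA)\cong V$ naturally. By Lemma~\ref{recognition} it is induced by a measuring. It annihilates $e_{22}\tA$. On the other hand, a functor induced by a morphism has the form $-\ot_\tA\Lambda$, and this is faithful because $\tA$ is simple artinian. So $L$ is not induced by a morphism after any enlargement of the target.
\end{example}

\end{document}
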